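\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\Pen}{{\rm Pen}}
\newcommand{\tO}{\widetilde O}

\title{\bf Spurious Likelihood Maxima for \\ Almost All Determinantal Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Brunel, Moitra, Rigollet and Urschel asked whether local search can maximize the
expected log-likelihood of a determinantal point process (DPP).
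We show that, for a typical DPP on $n$ items, this function has $2^{\Omega(n^2)}$
local maxima whose values lie below the global maximum by a constant.
The same holds for polynomially many samples. The largest possible
number of local maxima is $2^{\Theta(n^3)}$, even for data in the model.
\end{abstract}

\section{Introduction}

A determinantal point process (DPP) is a random subset of $[n]=\{1,\ldots,n\}$ whose
inclusion probabilities are the principal minors of a matrix. That matrix $K$ is the
{\em kernel}. It ranges over the convex body $\cK_n$ of real symmetric $n\times n$ matrices
with eigenvalues in $[0,1]$. If subsets are encoded by vectors $x\in\{0,1\}^n$, then the distribution is
\begin{equation}\label{eq:prob}
p_K(x)\,=\,\bigl|\det\bigl(K-\diag(1-x)\bigr)\bigr|.
\end{equation}
The map $\Theta=K(\Id-K)^{-1}$ identifies the interior $\cK_n^\circ$ with the
cone of positive-definite matrices, which is the parameter space used in \cite{BMRU, FSZ}.

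Data are given by a probability distribution $u$ on $\{0,1\}^n$, and the log-likelihood function is
$$ L_u(K)\,=\,\sum_x u_x\log p_K(x). $$
The most favorable data are those in the model, namely $u=p^*:=p_{K^*}$ for a
{\em true kernel} $K^*\in\cK_n^\circ$. Maximizing $L_u$ then means minimizing the Kullback--Leibler divergence
$$ \cD(K)\,=\,\sum_x p^*(x)\log\frac{p^*(x)}{p_K(x)} . $$
This function tends to infinity at the boundary of $\cK_n$. Its zeros are the conjugates
of $K^*$ by diagonal matrices with entries $\pm1$; see \cite[Section 2.3]{BMRU}.

Brunel, Moitra, Rigollet and Urschel conjectured that the only other critical points are
certain block-diagonal saddles \cite[Conjecture 12]{BMRU}. Their aim was to show that
first and second order methods find the true kernel, as they do for matrix completion \cite{GLM}.
Friedman, Sturmfels and Zubkov \cite{FSZ} disproved the conjecture by computing
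additional critical points for one $3\times3$ kernel. That aim would be unaffected if the
additional critical points were usually saddles, or if all local maxima
were nearly optimal for large $n$. We show that neither is true.

A {\em mode} of $L_u$ is a nonempty compact set that is the set of all maximizers of $L_u$
on some relatively open subset of $\cK_n$. Every point of a mode is a local maximum.
When we count modes, they are always pairwise disjoint. Thus a continuum of local maxima cannot inflate the count.

\begin{example}[$n=3$]\label{ex:three}
Let $K^*$ have diagonal entries $1/2$ and off-diagonal entries $1/10$. Each subset of size
$0,1,2,3$ has probability $27,33,32,28$, respectively, divided by $250$.
Negating the off-diagonal entries yields the kernel $\Id-K^*$, and
$$ \cD(\Id-K^*)\,=\,\tfrac1{250}\bigl(\log\tfrac{28}{27}+3\log\tfrac{33}{32}\bigr)\,<\,0.00053 .$$
If $K_{ij}=0$, then $x_i$ and $x_j$ are independent under $p_K$, so $\cD(K)$ is at least their mutual
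information under $p^*$. By Pinsker's inequality, this is at least $8(K^*_{ij})^4=0.0008$.
Hence the region where $K_{12},K_{13},K_{23}<0$ contains a mode.
It contains no global maximum, since those satisfy $K_{12}K_{13}K_{23}>0$.
\end{example}

Our main result says that this is the typical behavior, on a much larger scale.

\begin{theorem}\label{thm:main}
For every $\alpha>0$ there is $c>0$ with the following property.
Let $\lambda_1,\ldots,\lambda_n\in(0,1)$ have mean $\bar\lambda$ and satisfy
\begin{equation}\label{eq:spectrum}
\frac1n\sum_i(\lambda_i-\bar\lambda)^2\,\ge\,\alpha
\qquad\text{and}\qquad \frac1n\sum_i\lambda_i(1-\lambda_i)\,\ge\,\alpha .
\end{equation}
Let $K^*$ be the conjugate of $\diag(\lambda)$ by a Haar-random orthogonal matrix.
Let $u$ be either $p^*$ or the empirical distribution of $N\ge n^9$ independent samples from $p^*$.
With probability tending to $1$ as $n\to\infty$, uniformly in $\lambda$,
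the function $L_u$ has at least $2^{cn^2}$ modes on which $L_u\le\max L_u-c$.
\end{theorem}

The conditions (\ref{eq:spectrum}) keep $K^*$ away from scalar matrices and from projections.
Individual eigenvalues may be arbitrarily close to $0$ or $1$.
By the arcsine law, the theorem applies when $K^*$ is {\em uniformly distributed} on $\cK_n$.
This is the meaning of ``almost all'' in the title. By the Marchenko--Pastur law, it also applies to
Wishart matrices $\Theta^*=XX^T/n$, where $X$ is a standard Gaussian $n\times n$ matrix.
Counting distributions instead of kernels loses a factor of at most $2^{n-1}$.

Earlier results on local maxima concern small $n$ or a different model.
In \cite[Section 4]{FSZ}, non-global maxima are found numerically for $n=3,4$,
for data outside the model. For projection DPPs \cite{DFRS}, Friedman \cite[Section 4]{Fri}
obtains a local maximum for each sign vector of Pl\"ucker coordinates. There, the maxima
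are separated by walls on which the likelihood vanishes. No such walls exist in $\cK_n^\circ$.
Grigorescu, Juba, Wimmer and Xie \cite{GJWX} proved that maximizing $L_u$ is NP-hard for worst-case data,
which says nothing about samples from a typical DPP.

The plan of the paper is as follows.
Section \ref{sec2} treats kernels near a diagonal matrix. Here we find all critical points,
and we compute the probability that gradient flow succeeds.
Section \ref{sec3} develops three estimates for kernels with small entries.
Section \ref{sec4} combines them in a deterministic result, Theorem \ref{thm:signs}, from which
Theorem \ref{thm:main} follows.
In Section \ref{sec5} we show that the largest possible number of modes is $2^{\Theta(n^3)}$.

\section{Weak Interactions}\label{sec2}

Throughout the paper, $D$ is the diagonal part of $K^*$, and we set
$\nu_i=K^*_{ii}(1-K^*_{ii})$ and $y_I=\prod_{i\in I}(x_i-K^*_{ii})$.
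The symbol $\EE_K$ refers to $p_K$, and $\EE$ refers to $p^*$. By multilinearity,
\begin{equation}\label{eq:moments}
\EE_K\, y_I\,=\,\det\bigl((K-D)_I\bigr)\qquad\text{for all }I\subseteq[n].
\end{equation}
Suppose that each coordinate $x_i$ is replaced, independently with probability $\varepsilon$,
by a fresh Bernoulli variable with mean $K^*_{ii}$.
By (\ref{eq:moments}), this {\em resampling} turns the kernel $K$ into $(1-\varepsilon)K+\varepsilon D$.

\begin{theorem}\label{thm:weak}
Fix a diagonal matrix $D\in\cK_n^\circ$ and a symmetric matrix $W$ whose zero entries
are precisely its diagonal entries. Let $K^*=D+tW$ and $u=p^*$.
For small $t>0$, the function $L_u$ has exactly $3^{\binom n2}$ critical points in $\cK^\circ_n$.
They are nondegenerate, and exactly $2^{\binom n2}$ of them are local maxima.
Start the gradient flow at $D+tX$, where $X$ is symmetric, with zero diagonal and
independent standard Gaussian entries above it.
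As $t\to0$, the probability of reaching a global maximum tends to $2^{-\binom{n-1}2}$.
\end{theorem}

\begin{proof}
Substitute $K=D+s^2\diag(z)+sX$ and $t=s\theta$, where $X$ has zero diagonal. By (\ref{eq:moments}),
we have $p_K/p_D=\sum_I\det((K-D)_I)\,y_I/\prod_{i\in I}\nu_i$, and the $y_I$ are orthogonal under $p_D$.
Therefore $s^{-4}\cD$ extends analytically to $s=0$, with value
\begin{equation}\label{eq:wells}
\cD_0\,=\,\sum_i\frac{z_i^2}{2\nu_i}\,+\,\sum_{i<j}\frac{(X_{ij}^2-\theta^2W_{ij}^2)^2}{2\nu_i\nu_j}.
\end{equation}
The critical points of $\cD_0$ are given by $z=0$ and $X_{ij}\in\{0,\pm\theta W_{ij}\}$.
For $\theta=1$ they are nondegenerate, and the minima are those with all $X_{ij}\ne0$.
They persist for small $t$ by the implicit function theorem.

To exclude others, let $K_t$ be a sequence of critical points with $t\to0$.
The derivative of $\cD$ under resampling vanishes at $K_t$. This says that
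$$ \EE\,\sum_i\frac{p_D(x_i)}{p_{K_t}(x_i\mid x_{[n]\setminus i})}\,=\,n .$$
Hence all these conditional probabilities are bounded below, and so is $p_{K_t}$.
Any limit point $K$ satisfies the same identity with $p^*=p_D$. By Cauchy--Schwarz, each of the $n$ summands
then has mean at least $1$, and equality forces $p_K=p_D$. Thus $K_t\to D$.
By \cite[Proposition 13]{BMRU}, every critical point has the same diagonal as $K^*$.
Rescale by $s=\max(t,\|K_t-D\|)$. Each limit point $(X,\theta)$ is critical for (\ref{eq:wells})
and has $\max(\theta,\|X\|)=1$, so $\theta>0$. Hence $K_t$ is eventually one of the points found above.

Finally, set $\theta=1$, fix signs $\epsilon_{ij}$ and a small $\eta>0$, and consider the box
given by $|z_i|\le1$ and $\eta\le\epsilon_{ij}X_{ij}\le1/\eta$. On each facet, the outward partial derivative
of $\cD_0$ is positive. So, for small $t$, the flow stays in the box and converges to
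its only critical point. The limit is a global maximum for $2^{n-1}$ of the
$2^{\binom n2}$ sign vectors. Now let $\eta\to0$.
\end{proof}

For $n=3$ we get $27$ critical points. This matches the $20+7$ positive-definite
critical points for the data in \cite[Example 2.1]{FSZ}.

\section{Flat Kernels}\label{sec3}

In (\ref{eq:wells}), every off-diagonal entry lies in its own double well.
This expansion is unavailable for a typical kernel, whose off-diagonal part has
operator norm of order one. We shall see that the double wells survive for those entries that
exceed the typical size $n^{-1/2}$ by a large constant factor.

Let $\Sigma(K)$ be the covariance matrix of $x$ under $p_K$. Its diagonal entries are
$K_{ii}(1-K_{ii})$, and its other entries are $-K_{ij}^2$. Set
$$ \rho_i(K)\,=\,(K_{ii}-K^*_{ii})^2+\sum_{j\ne i}K_{ij}^4 .$$
We call $K\in\cK_n^\circ$ {\em $(A,\gamma)$-flat} if $\rho_i(K)\le A/n$ for all $i$ and
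$\Sigma(K)\succeq\gamma\,\Id$. If $K^*$ is $(A,\gamma)$-flat, then $\gamma\le\nu_i\le1/4$.
In this section, $n$ is large, and implied constants depend only on $A$ and $\gamma$.
The symbol $\tO$ also hides powers of $\log n$, and $\|\cdot\|$ is the operator norm.

\begin{lemma}\label{lem:moments}
If $\rho_i(K)\le A/n$ and $\rho_i(K^*)\le A/n$ for all $i$, then
$$ \sum_i(K_{ii}-K^*_{ii})^2+\sum_{i<j}(K_{ij}^2-K_{ij}^{*2})^2
+\sum_{i<j<k}(K_{ij}K_{jk}K_{ik}-K^*_{ij}K^*_{jk}K^*_{ik})^2\,=\,O(\cD(K)). $$
\end{lemma}

\begin{proof}
Put $Y=K-D$ and $f=\sum_{1\le|I|\le3}c_Iy_I$. We claim that $\EE_Kf^2=O(\|c\|_2^2)$.
Each $y_i^2$ is an affine function of $y_i$ with coefficients in $[-1,1]$, and $\|Y\|\le 1$. So (\ref{eq:moments}) gives
$$ |\EE_K\,y_Iy_{I'}|\,\le\,\sum_{S,\pi}\ \prod_{v\in I\triangle I'}|Y_{v,\pi(v)}|, $$
where $I\triangle I'\subseteq S\subseteq I\cup I'$ and $\pi$ is a permutation of $S$. By the AM--GM inequality,
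$$ \EE_Kf^2\,\le\,\sum_Ic_I^2\sum_{I',S,\pi}\ \prod_{v\in I'\setminus I}Y_{v,\pi(v)}^2 .$$
Fix $I$. The arrows $v\to\pi(v)$ with $v\in I'\setminus I$ form cycles, and paths that end in $I$.
There are boundedly many combinatorial types. Summing over the vertices of a path gives at most $1$, since $\|Y\|\le1$.
Let $M$ be the matrix with zero diagonal and off-diagonal entries $K_{ij}^2$. Then $\|M\|\le1$.
Cycles of length $1,2,3$ give $\sum_vY_{vv}^2$, ${\rm tr}\,M^2$ and ${\rm tr}\,M^3$, each of which is at most $A$.
This proves the claim, which also applies to $K^*$.

Since $\sum_x(\sqrt{p_K}-\sqrt{p^*})^2\le\cD(K)$, Cauchy--Schwarz yields
$(\EE_Kf-\EE f)^2=O(\cD(K)\|c\|_2^2)$.
Taking $c_I=\EE_Ky_I-\EE y_I$, we get $\|c\|_2^2=O(\cD(K))$. In particular, $\sum_iY_{ii}^2=O(\cD(K))$.
The terms of the minors $\det Y_I$ that involve a diagonal entry have squares that sum to $O(\sum_iY_{ii}^2)$.
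Removing these terms gives the lemma.
\end{proof}

Let $J\subset[n]$ and $\bar J=[n]\setminus J$. By (\ref{eq:prob}), conditioning $p_K$ on $x_{\bar J}$ gives the DPP with kernel
\begin{equation}\label{eq:cond}
\widetilde K\,=\,K_J-K_{J\bar J}\bigl(K_{\bar J}-\diag(1-x_{\bar J})\bigr)^{-1}K_{\bar JJ}.
\end{equation}
Under $p_K$, successive conditional kernels form a martingale; see Bufetov, Qiu and Shamov \cite{BQS}.
We need a quantitative version in which $x$ is drawn from $p^*$ instead.
The use of potentials and stopping times is in the spirit of stochastic localization \cite{Eld}.

\begin{lemma}\label{lem:cond}
Let $K$ and $K^*$ be $(A,\gamma)$-flat, let $|J|\in\{1,2\}$, and draw $x$ from $p^*$.
There is a constant $B=B(A,\gamma)$ such that:
\begin{enumerate}
\item[(a)] $\|\widetilde K-K_J\|\le n^{-2/5}$ with probability at least $1-n^{-10}$;
\item[(b)] $\EE\|\widetilde K-K_J\|^2\le B(1+\cD(K))/n$;
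\item[(c)] if $J=\{i\}$, then $\EE(\widetilde K-K^*_{ii})^2\ge\rho_i(K)/2-(1+B\,\cD(K))/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be as in the previous proof, and let $\nu=\diag(\nu_i)$. Flatness gives
$\nu-M\succeq(\gamma/2)\Id\succeq2\gamma\nu$. By Perron--Frobenius, $\|\nu^{-1/2}M\nu^{-1/2}\|\le1-2\gamma$.
Hence the vector $h=\sum_{l\ge0}(1-\gamma)^{-l}(\nu^{-1}M)^l\,{\bf 1}$ has length $O(\sqrt n)$.
It satisfies $Mh=(1-\gamma)\nu(h-{\bf 1})$. The rows of $M$ have length $O(n^{-1/2})$, so $1\le h_i=O(1)$.

Reveal the coordinates in $\bar J$ in a uniformly random order, independent of $x$.
At any stage, let $U\supseteq J$ be the set of unrevealed indices, let $r=|U\setminus J|$, and let
$G$ and $G^*$ be the conditional kernels of $K$ and $K^*$ on $U$.
The next index $k$ is uniform in $U\setminus J$, and $x_k$ has mean $G^*_{kk}$. For $i,j\in U\setminus k$, the update is
\begin{equation}\label{eq:update}
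G_{ij}\,\mapsto\,G_{ij}-\eta\,G_{ik}G_{jk},\qquad\text{where}\quad\eta=\frac{x_k-G_{kk}}{G_{kk}(1-G_{kk})}.
\end{equation}
Entries in row and column $k$ keep their last values from then on. For $i\in U$, we track
$$ R_i\,=\,\frac1{\nu_ih_i}\sum_{j\in U\setminus i}h_jG_{ij}^2\qquad\text{and}\qquad Q_i\,=\,\sum_{j\in[n]\setminus i}G_{ij}^4 .$$
The same quantities are defined for $G^*$, with its own vector $h$, and all estimates below hold for both kernels.
Let $R$ be the largest $R_i$, and let $d$ be the largest of the numbers $|G_{ii}-K^*_{ii}|$ and $|G^*_{ii}-K^*_{ii}|$, over $i\in U$.
Initially, $R\le1-\gamma$, $\,Q_i\le A/n$ and $d=O(n^{-1/2})$.
We stop all processes once $R>1-\gamma/2$, or $d>n^{-1/3}$, or some $Q_i>(\log n)/n$.

Before stopping, $\eta=O(1)$. Given the past and $k$, it has mean $O(d)$ and second moment $1/\nu_k+O(d)$.
The off-diagonal part of $G$ on $U$ has norm at most $1$ and entries $\tO(n^{-1/4})$.

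We use Freedman's inequality \cite{Fre}: a martingale with increments at most $b$ in absolute value
and total conditional variance at most $v$ ever moves by $a$ with probability at most $2\exp(-a^2/(2v+2ab))$.
Say that a process has {\em scale} $b$ if its increments are $\tO(b)$ and
their conditional second moments are $\tO(b^2)/r$. Call the conditional mean of an increment the {\em drift}.
Since $\sum 1/r=O(\log n)$, a process of scale $b$ differs from its initial value plus its accumulated drift
by $\tO(b)$ at all times, except with probability $n^{-12}$. We discard these exceptional events for
the $6n$ processes in Steps 1--3.

\smallskip\noindent{\em Step 1: the quantities $R_i$.}
For $k\ne i$, put $z_k=\sum_{j\in U\setminus\{i,k\}}G_{kj}h_jG_{ij}$. Then $\|z\|_2=O(1)$, and the increment of $\nu_ih_iR_i$ is
$$ -h_kG_{ik}^2\,-\,2\eta\,G_{ik}z_k\,+\,\eta^2G_{ik}^2\sum_{j\in U\setminus\{i,k\}}h_jG_{jk}^2 .$$
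This is $O(G_{ik}^2+|G_{ik}z_k|)$, so $R_i$ has scale $n^{-1/4}$.
The last sum is at most $\nu_kh_kR_k$, and $\sum_k|G_{ik}z_k|=O(1)$. Hence the drift of $R_i$ is at most
$$ \frac1r\Bigl(\,\sum_{k\in U\setminus(J\cup i)}\frac{h_kG_{ik}^2}{\nu_ih_i}(R_k-1)+O(n^{-1/3})\Bigr)
\,\le\,\frac{-\gamma R_i/2+O(n^{-1/3})}r .$$
It follows that $R\le1-\gamma+\tO(n^{-1/4})$ at all times. Moreover, if $\bar R_i$ is $R_i$ minus its
martingale part, then the next value of $\bar R_i$ is at most $(1-\frac\gamma{2r})\bar R_i+\tO(n^{-1/4})/r$.
Iterating gives $R=O((r/n)^{\gamma/2})+\tO(n^{-1/4})$. Summing over all stages, we obtain
\begin{equation}\label{eq:summable}
\sum R/r\,=\,O(1).
\end{equation}

\noindent{\em Step 2: the quantities $Q_i$.}
Now put $z_k=\sum_{j\in U\setminus\{i,k\}}G_{kj}G_{ij}^3$. Then $\|z\|_2\le Q_i^{3/4}=\tO(n^{-3/4})$,
and $|z_k|\le Q_k^{1/4}Q_i^{3/4}=\tO(n^{-1})$ by H\"older's inequality.
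The increment of $Q_i$ is $-4\eta G_{ik}z_k+\xi_k$, where
$$ 0\,\le\,\xi_k\,=\,O\Bigl(G_{ik}^2\sum_{j\in U\setminus\{i,k\}}G_{kj}^2G_{ij}^2\,+\,G_{ik}^4Q_k\Bigr)\,=\,G_{ik}^2\,\tO(n^{-1}). $$
The increments are $\tO(n^{-5/4})$. Also, $\sum_k\xi_k^2=\tO(n^{-3})$ and
$\sum_kG_{ik}^2z_k^2\le Q_i^{1/2}\|z\|_\infty\|z\|_2=\tO(n^{-9/4})$. So $Q_i$ has scale $n^{-9/8}$.
The term $-4\eta G_{ik}z_k$ has conditional mean $O(d\,\|z\|_2)/r=\tO(n^{-13/12})/r$.
The symmetric matrix on $U$ with off-diagonal entries $G_{kj}^2$ and zero diagonal has row sums $O(R)$, hence norm $O(R)$.
So $\xi_k$ has conditional mean $(O(RQ_i)+\tO(n^{-2}))/r$.
By (\ref{eq:summable}) and the discrete Gr\"onwall inequality, there is $B'=O(1)$ such that, at all times,
\begin{equation}\label{eq:Q}
\sum_{j\ne i}K_{ij}^4-o(1/n)\,\le\,Q_i\,\le\,B'/n .
\end{equation}

\noindent{\em Step 3: the diagonal.}
The increment of $G_{ii}$ is $-\eta G_{ik}^2$. This process has scale $n^{-1/2}$ and drift $O(Rd/r)$.
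Gr\"onwall's inequality gives $d=\tO(n^{-1/2})$ at all times.

\smallskip\noindent{\em Step 4: conclusion.}
These bounds hold up to and including the stopping time. So, outside the discarded events,
we never stop. This remains true if the threshold for $Q_i$ is lowered to $B'/n$, as we now do.

Fix $i,j\in J$, possibly equal. By (\ref{eq:update}), we have $\widetilde K_{ij}-K_{ij}=-\sum_s\eta_sa_s$,
where $\eta_s$ and $a_s$ are the values of $\eta$ and $G_{ik}G_{jk}$ at stage $s$.
Let $\mu_s$ be the mean of $\eta_s$ given the past and $k$. Summing only over the stages before stopping, set
$$ S_1=\sum_s(\eta_s-\mu_s)a_s\qquad\text{and}\qquad S_2=\sum_s\mu_sa_s .$$
Here $\sum_sa_s^2\le B'/n$ always holds. Both sums are $O(1)$, so the discarded events are negligible in
second moments. The martingale $S_1$ has $\EE S_1^2=O(1/n)$, and Freedman's inequality gives
$S_1=\tO(n^{-1/2})$ except with probability $n^{-12}$.
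Next, $S_2^2\le(B'/n)\sum_s\mu_s^2$ and $\mu_s=O(|G^*_{kk}-G_{kk}|)$. By Step 3, this implies (a).
The chain rule for the divergence and Pinsker's inequality give
$\EE\sum_s\mu_s^2=O(\cD(K))$. Hence $\EE S_2^2=O(\cD(K)/n)$, and (b) follows.

If $J=\{i\}$ and we never stop, then $\sum_sa_s^2$ is the final value of $Q_i$.
The conditional variance of $\eta_s$ is at least $1$. By (\ref{eq:Q}), we get
$\EE(K_{ii}-K^*_{ii}-S_1)^2\ge\rho_i(K)-o(1/n)$.
Part (c) follows from the inequality $(a-b)^2\ge a^2/2-b^2$.
\end{proof}

For $K\in\cK_n$, we write $\widehat K=(1-n^{-4})K+n^{-4}D$. Then $\rho_i(\widehat K)\le\rho_i(K)$.
The resampling interpretation shows that, for all $x$,
\begin{equation}\label{eq:hat}
\log p_{\widehat K}(x)\,\ge\,\log p_K(x)-O(n^{-3})\qquad\text{and}\qquad\log p_{\widehat K}(x)\,\ge\,-O(n\log n).
\end{equation}

We next move one entry $K_e$, where $e=J=\{i,j\}$.
The kernel $K$ may be extremely close to the boundary of $\cK_n$, so the other entries must move as well.
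Put $t_0=K_e$, and set
$$ X=\begin{bmatrix}0&1\\1&0\end{bmatrix},\quad C(t)=\begin{bmatrix}K_{ii}&t\\t&K_{jj}\end{bmatrix},\quad
S(t)=\sqrt{C(t)(\Id-C(t))},\quad F=S(t_0)^{-1}K_{J\bar J}. $$
The square root is the one familiar from the Halmos dilation. We define
\begin{equation}\label{eq:path}
K(t)\,=\,\begin{bmatrix}C(t)&S(t)F\\F^TS(t)&K_{\bar J}-(t-t_0)F^TXF\end{bmatrix}.
\end{equation}
Then $K(t_0)=K$, and the large block is affine in $t$.
The Schur complement of the small block is $K_{\bar J}-F^T(\Id-C(t_0))F$, which does not depend on $t$.
For $\Id-K(t)$, it is $\Id-K_{\bar J}-F^TC(t_0)F$.
Hence $K(t)\in\cK_n^\circ$ whenever $K\in\cK_n^\circ$ and $C(t)\in\cK_2^\circ$.

\begin{lemma}\label{lem:well}
Fix $T\ge1$ and put $\tau=4T/\sqrt n$. Let $K$ and $K^*$ be $(A,\gamma)$-flat, with
$\cD(K)\le1$ and $|K_e|,|K^*_e|\le\tau$. Set $V(t)=(t^2-K_e^{*2})^2/(2\nu_i\nu_j)$.
There is $a\in\RR$ such that
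$$ \cD\bigl(\widehat{K(t)}\bigr)-\cD(K)\,\le\,V(t)-V(t_0)+a(t-t_0)+O(T^3/n^2)\qquad\text{for }|t|\le\tau .$$
This holds for $n$ large in terms of $A,\gamma,T$. The implied constant does not depend on $T$.
\end{lemma}

\begin{proof}
The eigenvalues of $C(t)$ lie in $[\gamma/2,1-\gamma/2]$, so $S(t)^{-1}$, $S'(t)$ and $S''(t)$ are $O(1)$.
Let $Z=\widetilde K-K_J$ and $Z^*=\widetilde K^*-K^*_J$. Set $\zeta=\|Z\|+\|Z^*\|+n^{-1/2}$ and $\sigma=\tau+\zeta$.
Let $\mathcal G$ be the event $\zeta\le3n^{-2/5}$, which depends only on $x_{\bar J}$.
By Lemma \ref{lem:cond}, it fails with probability at most $2n^{-10}$, and $\EE\,\sigma\zeta=O(T/n)$.
Define $\cD^\circ(t)=\EE[{\bf 1}_{\mathcal G}\log(p^*/p_{K(t)})]$. The log-sum inequality and (\ref{eq:hat}) give
$$ \cD(K)\,\ge\,\cD^\circ(t_0)-O(n^{-3})\qquad\text{and}\qquad\cD\bigl(\widehat{K(t)}\bigr)\,\le\,\cD^\circ(t)+O(n^{-3}). $$
By Taylor's theorem, it suffices to show that $(\cD^\circ-V)''=O(T/n)$ on $[-\tau,\tau]$.

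Fix $x_{\bar J}$ in $\mathcal G$, and put $\Gamma=F(K_{\bar J}-\diag(1-x_{\bar J}))^{-1}F^T$.
By (\ref{eq:cond}), we have $Z=-S(t_0)\Gamma S(t_0)$, so $\Gamma=O(\zeta)$.
Passing from $K$ to $K(t)$ multiplies the marginal probability of $x_{\bar J}$ by $\det(\Id-(t-t_0)X\Gamma)$.
The logarithm of this factor has second derivative $O(\zeta^2)$.
By the Woodbury identity, the conditional kernel of $K(t)$ is
$$ C(t)\,-\,S(t)\,\Gamma\,\bigl(\Id-(t-t_0)X\Gamma\bigr)^{-1}S(t). $$
The second term and its first two derivatives are $O(\zeta)$.

Parametrize distributions on $\{0,1\}^2$ by the vector $\theta$ consisting of the two means and the negated covariance.
For a DPP, these are the diagonal entries and the squared off-diagonal entry of the kernel.
Let $\theta^*$ and $\theta(t)$ describe the conditional laws of $x_J$ under $K^*$ and $K(t)$. Then
\begin{gather*}
\theta-\theta^*=\bigl(O(\zeta),\,O(\zeta),\,t^2-K_e^{*2}+O(\sigma\zeta)\bigr),\\
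\theta'=(0,0,2t)+O(\zeta),\qquad\theta''=(0,0,2)+O(\zeta).
\end{gather*}
Let $f(\theta)$ be the divergence of $\theta^*$ from $\theta$. Its gradient vanishes at $\theta^*$.
The Fisher matrix of the product law with means $K^*_{ii},K^*_{jj}$ is
$H=\diag(1/\nu_i,1/\nu_j,1/(\nu_i\nu_j))$. So the Hessian of $f$ is $H+O(\sigma)$ on the segment
from $\theta^*$ to $\theta(t)$. Therefore
$$ \frac{d^2}{dt^2}f(\theta(t))\,=\,\theta'^TH\theta'+\theta''^TH(\theta-\theta^*)+O(\sigma\zeta+\sigma^3)
\,=\,\frac{6t^2-2K_e^{*2}}{\nu_i\nu_j}+O(\sigma\zeta+\sigma^3). $$
The main term is $V''(t)$, and $\sigma^3=o(1/n)$ on $\mathcal G$.
We add the marginal and conditional contributions and take the expectation over $\mathcal G$.
\end{proof}

We have no control over the slope $a$. It will be eliminated by a convex combination.

\section{Counting Sign Patterns}\label{sec4}

We call the data $u$ {\em accurate} if $|L_u(\widehat K)-L_{p^*}(\widehat K)|\le n^{-7/3}$ for all $K\in\cK_n$.
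By (\ref{eq:hat}), accurate data satisfy, for all $K\in\cK_n$,
\begin{equation}\label{eq:accurate}
L_u(K)\,\le\,L_{p^*}(\widehat K)+O(n^{-7/3})\qquad\text{and}\qquad L_u(\widehat K)\,\ge\,L_{p^*}(K)-O(n^{-7/3}).
\end{equation}

\begin{theorem}\label{thm:signs}
Given $A_0,\gamma>0$, there are $A,T,\delta,c>0$ such that the following holds for large $n$.
Let $K^*$ be $(A_0,\gamma)$-flat and let $u$ be accurate. Let $\cE$ be a graph on $[n]$ with $m\ge n$ edges
and maximum degree at most $\delta n$, such that $T\le\sqrt n\,|K^*_e|\le2T$ for all $e\in\cE$.
Then $L_u$ has at least $\exp(cm)$ modes in the set
$$ \cC\,=\,\{K\in\cK_n:\rho_i(K)\le A/n\text{ for all }i\}. $$
The entries $(K_e)_{e\in\cE}$ are nonzero and have constant signs on each of these modes,
and the resulting sign vectors are distinct.
\end{theorem}

\begin{proof}
The constants are chosen in the following order. With $B$ as in Lemma \ref{lem:cond}, put
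$$ B_0=B(A_0,\gamma),\qquad B_1=B_0/\gamma+2B_0+2,\qquad A=\max(A_0,4B_1+8),\qquad\beta=\gamma^2/1800 .$$
Then $T$ is taken large in terms of $A$ and $\gamma$. Finally, $\delta$ is chosen so that $\delta T^4\le 1$ is
sufficiently small in terms of $A$ and $\gamma$. Implied constants depend only on $A$ and $\gamma$.

Fix a smooth function $\phi:\RR\to[0,1]$ that equals $1$ on $(-\infty,-1/2]$ and $0$ on $[1/2,\infty)$.
Fix a target $\epsilon\in\{\pm1\}^\cE$ that agrees with the signs of $K^*$ on at least half of the edges.
There are at least $2^{m-1}$ such targets. We penalize disagreement with the target by
$$ \Pen(K)\,=\,\omega\sum_{e\in\cE}\phi(w_e),\qquad\text{where}\quad w_e=\frac{\epsilon_eK_e}{|K^*_e|}
\quad\text{and}\quad\omega=\frac{T^4}{n^2}. $$
Note that $\Pen(\widehat K)=\Pen(K)+O(n^{-4})$. Call $K\in\cC$ {\em near-optimal} if it minimizes
$\cD+\Pen$ on $\cC$ up to an error of $n^{-9/4}$. In Steps 1--3, $K$ is near-optimal. Comparison with $K^*$ gives
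\begin{equation}\label{eq:budget}
\cD(K)+\Pen(K)\,\le\,\omega m/2+n^{-9/4}\,\le\,\delta T^4 .
\end{equation}
In particular $K\in\cK_n^\circ$. By Lemma \ref{lem:moments} and the choice of $\delta$,
we have $\|\Sigma(K)-\Sigma(K^*)\|\le\gamma/2$. So $K$ is $(A,\gamma/2)$-flat.
We may also assume that $B(A,\gamma/2)\,\cD(K)\le1$.

\smallskip\noindent{\em Step 1: we have $\rho_i(K)\le A/(2n)$ for all $i$.}
Replace row and column $i$ of $K$ by those of $D$. The new kernel lies in $\cC$,
and the penalty grows by at most $\omega\delta n\le1/n$.
Take $J=\{i\}$, and write ${\rm kl}$ for the divergence between Bernoulli laws.
The marginal on $\bar J$ is unchanged, so $\cD$ grows by
$$ \EE\,{\rm kl}(\widetilde K^*,K^*_{ii})\,-\,\EE\,{\rm kl}(\widetilde K^*,\widetilde K). $$
The first term is at most $\EE(\widetilde K^*-K^*_{ii})^2/\nu_i\le B_0/(\gamma n)$, by Lemma \ref{lem:cond}(b) applied to $K^*$.
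Near-optimality and Pinsker's inequality now give $2\,\EE(\widetilde K-\widetilde K^*)^2\le(B_0/\gamma+2)/n$.
Hence $\EE(\widetilde K-K^*_{ii})^2\le B_1/n$. By Lemma \ref{lem:cond}(c), we get $\rho_i(K)\le(2B_1+4)/n\le A/(2n)$.

\smallskip\noindent{\em Step 2: no edge $e\in\cE$ has $w_e\in[-1-\beta,\,1/2]$.}
Suppose that $w_0=w_e$ lies in this interval. Consider the path (\ref{eq:path}) for $|t|\le\tau$.
Let $f_k$ be the length of column $k$ of $F$. By flatness, $\sum_kf_k^4=O(1/n)$, so $\sum_kf_k^2=O(1)$.
Thus $K(t)-K$ has Frobenius norm $O(\tau)$ and diagonal entries $O(\tau n^{-1/2})$.
Each $\rho_l$ changes by $o(1/n)$. By Step 1, both $K(t)$ and $\widehat{K(t)}$ lie in $\cC$.

The other edges also move along this path. On an edge $kl\subset\bar J$, the entry is affine in $t$,
with slope $O(f_kf_l)$. By the degree bound, $\sum_{kl}f_k^2f_l^2\le\delta n\sum_kf_k^4=O(\delta)$, where the first sum runs over these edges.
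At most $2\delta n$ edges join $J$ to some $l\in\bar J$. On such an edge, the first two derivatives are $O(f_l)$.
Summing over these edges, H\"older's inequality gives $\sum f_l^2=O(\delta^{1/2})$ and $\sum f_l=O(\delta^{3/4}\sqrt n)$.
Hence the total penalty on $\cE\setminus e$ has second derivative
$$ \omega\cdot O\Bigl(\frac n{T^2}\,\delta^{1/2}+\frac nT\,\delta^{3/4}\Bigr)\,=\,O(T^3\delta^{1/2}/n)\,=\,O(T/n). $$
So it is affine in $t$ up to an error $O(T^3/n^2)=O(\omega/T)$.

Write $w=\epsilon_et/|K^*_e|$. Then $V(t)=\omega\mu(w^2-1)^2$, where $8\le\mu\le8/\gamma^2$.
Put $g(w)=\mu(w^2-1)^2+\phi(w)$. We compare $K$ with $\widehat{K(t)}$.
By near-optimality and Lemma \ref{lem:well}, there is $a'\in\RR$ such that
$$ g(w_0)\,\le\,g(w)+a'(w-w_0)+O(1/T)\qquad\text{for all }|w|\le2 .$$
We have $w_0=(1-\kappa)(-1-2\beta)+\kappa$ for some $\kappa\in[\beta/3,1]$. Averaging the inequalities at
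$w=-1-2\beta$ and $w=1$ with these weights removes $a'$. Since $g(1)=0$, we find
$$ g(w_0)\,\le\,36\mu\beta^2+1-\beta/3+O(1/T)\,\le\,1-\beta/6+O(1/T). $$
For large $T$, this is less than $1$. But $g\ge1$ on $(-\infty,1/2]$. This is a contradiction.

\smallskip\noindent{\em Step 3: the signs of $K$ are correlated with the target.}
Let $m'$ be the number of edges with $w_e<0$. By Step 2, we have $\Pen(K)=\omega m'$, and
each such edge satisfies $(K_e^2-K_e^{*2})^2\ge4\beta^2\omega$.
Lemma \ref{lem:moments} gives $\cD(K)\ge c_1\omega m'$ for a constant $c_1>0$.
Now (\ref{eq:budget}) implies $(1+c_1)m'\le m/2+1$. Hence $m'\le(1/2-c_2)m$ for a constant $c_2>0$.

\smallskip\noindent{\em Step 4: removing the penalty.}
Let $\mathcal S$ be the set of maximizers of $L_u-\Pen$ on $\cC$. It is nonempty and compact.
If $K\in\mathcal S$, then $\widehat K$ is near-optimal, by (\ref{eq:accurate}).
Steps 1 and 2, applied to $\widehat K$, show that $K$ lies in one of the disjoint relatively open sets
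$$ U_s\,=\,\bigl\{K\in\cK_n:\ \rho_i(K)<A/n\text{ for all }i,\ \ s_eK_e>|K_e^*|/2\text{ for all }e\in\cE\bigr\},
\qquad s\in\{\pm1\}^\cE .$$
So each $\mathcal S\cap U_s$ is compact. The penalty is constant on $U_s$.
Hence, if $\mathcal S\cap U_s$ is nonempty, then it is the set of maximizers of $L_u$ on $U_s$, and so it is a mode.
By Step 3, its sign vector $s$ is within Hamming distance $(1/2-c_2)m$ of $\epsilon$.
By Hoeffding's inequality, one vector $s$ is that close to at most $2^m\exp(-2c_2^2m)$ targets.
Therefore at least $\frac12\exp(2c_2^2m)$ of the sets $U_s$ contain a mode.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All statements below hold with probability tending to $1$, and constants depend only on $\alpha$.
Let $v\in[\alpha,1/4]$ be the variance of the $\lambda_i$.
The diagonal entries of $K^*$ and $(K^*)^2$ are bounded quadratic forms in uniform unit vectors.
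By concentration on the sphere, they are all within $o(1)$ of their means.
In row $i$ of $\Sigma(K^*)$, the diagonal entry exceeds the sum of the absolute values of the others
by $(K^*-(K^*)^2)_{ii}\ge\alpha-o(1)$. Hence $\Sigma(K^*)\succeq(\alpha/2)\Id$.

The off-diagonal part of row $i$ of $K^*$ has squared length $v+o(1)$. By orthogonal invariance,
its direction is that of a standard Gaussian vector in $\RR^{n-1}$.
We apply the law of large numbers to the coordinates of that vector. With a fourth moment bound,
it fails with probability $O(n^{-2})$ per row. Thus, in every row,
$\sum_{j\ne i}K_{ij}^{*4}=(3v^2+o(1))/n$. So $K^*$ is $(1,\alpha/2)$-flat.
Let $T$ and $\delta$ be given by Theorem \ref{thm:signs}.
By the same argument, a constant fraction of the pairs $e$ satisfy $T\le\sqrt n|K^*_e|\le2T$.
Likewise, for any fixed $\xi>0$, only a fraction $O(\xi)$ satisfy $\sqrt n|K_e^*|\le\xi$.

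Split the pairs with $T\le\sqrt n|K^*_{ij}|\le2T$ into $n$ matchings according to $i+j$ mod $n$.
Let $\cE$ be the union of the $\lfloor\delta n\rfloor$ largest matchings. It has $m=\Omega(n^2)$ edges.

We next check that the empirical distribution is accurate. The matrix
$\widehat K-\diag(1-x)$ is the sum of $\widehat K-\Id/2$ and a diagonal matrix with entries $\pm1/2$.
So its singular values are $\Omega(n^{-4})$. Hence $\log p_{\widehat K}(x)$ is $O(n^5)$-Lipschitz in $K$, and it is bounded by $O(n\log n)$.
An $n^{-8}$-net of $\cK_n$ has size $\exp(O(n^2\log n))$. At each of its points, Hoeffding's inequality
bounds the probability of a deviation $n^{-7/3}/2$ by $\exp(-\Omega(n^{7/3}/\log^2n))$.
A union bound proves accuracy.
Theorem \ref{thm:signs} now yields $2^{c_3n^2}$ modes in $\cC$ with distinct sign vectors, for some $c_3>0$.

It remains to show that few of them are nearly optimal.
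By (\ref{eq:accurate}), we have $\max L_u-L_u(K)\ge\cD(\widehat K)-o(1)$, and $\widehat K\in\cC$ has the same signs as $K$.
So we count the sign vectors of kernels $K\in\cC$ with $\cD(K)\le\xi^7$.
Choose $s_{ij}=\pm1$ with $s_{ij}K_{ij}K^*_{ij}\ge0$, and call a triple {\em odd} if $s_{ij}s_{jk}s_{ik}=-1$.
An odd triple whose three entries in $K^*$ exceed $\xi/\sqrt n$ in absolute value
contributes at least $\xi^6/n^3$ to the sum in Lemma \ref{lem:moments}.
Hence there are $O(\xi)n^3$ odd triples in total, and some index $k$ lies in only $O(\xi)n^2$ of them.
The signs $s_{ij}$ are determined by $k$, the signs $s_{ik}$, and the list of odd triples through $k$.
This leaves $\exp(O(n+\xi\log(1/\xi)n^2))$ possibilities. For a small constant $\xi$, that is at most $2^{c_3n^2/2}$.
On each of the remaining modes, $L_u\le\max L_u-\xi^7+o(1)$.
\end{proof}

\section{Kernels Near Projections}\label{sec5}

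We close with the worst case. For a symmetric matrix $H$, consider the true parameters
$\Theta^*=\exp(\beta H)$. As $\beta\to\infty$, the kernel $K^*$ approaches the projection onto the
positive eigenspace of $H$, provided $H$ is invertible. We show that the local maxima on the Grassmannian
found in \cite{Fri} give rise to modes of the full model.

\begin{theorem}\label{thm:worst}
If $u$ has full support, then $L_u$ has at most $(n2^n)^{\binom{n+1}2}$ modes.
Let $H$ be a generic symmetric matrix with exactly $d=\lfloor n/3\rfloor+1$ positive eigenvalues,
let $\Theta^*=\exp(\beta H)$, and let $u=p^*$. For all large $\beta$, the function $L_u$ has at least
$2^{(1/27-o(1))n^3}$ modes in $\cK_n^\circ$.
\end{theorem}

\begin{proof}
If $u$ has full support, then all modes lie in $\cK_n^\circ$. Given finitely many disjoint modes,
add a small generic linear form to $L_u$. By Sard's theorem, the new function has a nondegenerate critical point
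near each of them. Clearing denominators gives $\binom{n+1}2$ equations of degree at most $n2^n$.
The upper bound follows from B\'ezout's theorem.

As $\beta\to\infty$, the data $u$ tend to the distribution $u^0$ of a projection DPP.
Its probabilities are the normalized squared Pl\"ucker coordinates of a generic $d$-plane.
So the support of $u^0$ consists of all $d$-subsets.
Fix a sign vector $\chi$ without zeros, up to global sign, that is realized by the Pl\"ucker coordinates of some real $d$-plane.
Let $U_\chi$ be the corresponding open set of rank $d$ projections.
The function $L_{u^0}$ tends to $-\infty$ at its frontier. Hence it attains a maximum $\ell$ on $U_\chi$,
and the set $N_\chi=\{P\in U_\chi:L_{u^0}(P)\ge\ell-1\}$ is compact.

For $K\in\cK_n$ with eigenvalues $\lambda_1\ge\cdots\ge\lambda_n$, put
$\varepsilon=\sum_{i\le d}(1-\lambda_i)+\sum_{i>d}\lambda_i$. If $\varepsilon<1/2$, let $P(K)$ be the
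projection onto the first $d$ eigenvectors. The law $p_K$ is the mixture of projection DPPs in which
the $i$th eigenvector is kept independently with probability $\lambda_i$; see \cite[Theorem 7]{HKPV}.
Any selection of $d$ eigenvectors other than the first $d$ needs two unlikely choices.
So $p_K=(1-\varepsilon)p_{P(K)}+O(\varepsilon^2)$ on $d$-subsets. For small $\varepsilon_0>0$, it follows that
$$ L_{u^0}(K)\,\le\,L_{u^0}(P(K))-\varepsilon/2\qquad\text{on}\quad
\mathcal N_\chi=\{K\in\cK_n:\varepsilon\le\varepsilon_0,\ P(K)\in N_\chi\}. $$
Thus $L_{u^0}\le\ell-\varepsilon_0/2$ on the frontier of the compact set $\mathcal N_\chi$ relative to $\cK_n$.
Fix $K^1\in\mathcal N_\chi\cap\cK_n^\circ$ with $L_{u^0}(K^1)>\ell-\varepsilon_0/4$.
As $u\to u^0$, we have $L_u(K^1)\to L_{u^0}(K^1)$. The terms of $L_u$ indexed by $d$-subsets converge
uniformly on $\mathcal N_\chi$, and the other terms are nonpositive.
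Hence $L_u(K^1)$ eventually exceeds all values of $L_u$ on the frontier, and then $\mathcal N_\chi$ contains a mode.
The sets $\mathcal N_\chi$ are disjoint.

It remains to count the sign vectors $\chi$. Let $k=d-1$, and let $e_0,\ldots,e_k$ be the standard basis of $\RR^d$.
Form a $d\times n$ matrix from the columns $e_i$ and $e_i-e_0$, for $i\in[k]$, together with $n-2k$ arbitrary columns.
For each arbitrary column $z$ and each $I\subseteq[k]$, one of the maximal minors is $\pm(z_0+\sum_{i\in I}z_i)$.
The signs of these minors record an arbitrary linear threshold function on $\{0,1\}^k$.
They are preserved under a small perturbation that makes all maximal minors nonzero.
By Zuev's theorem \cite{Zue}, there are $2^{(1-o(1))k^2}$ threshold functions.
This gives at least $2^{(1-o(1))k^2(n-2k)}=2^{(1/27-o(1))n^3}$ sign vectors.
\end{proof}

Two questions remain open. The first is to find the constant in the exponent of Theorem \ref{thm:worst},
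which lies between $1/27$ and $1/2$. The second concerns dynamics.
Theorem \ref{thm:main} shows that local optimality does not certify an estimate, even approximately.
It does not measure basins of attraction. We have proved that randomly started
gradient flow fails only in the setting of Theorem \ref{thm:weak}.

\end{document}
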